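\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\low}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The critical dimension for collapse of membranes]{The critical dimension for collapse of time-like minimal submanifolds in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed $d$-dimensional membranes in $\R^{1,N}$ collapse at the linear rate for an open set of smooth data when $N\leq 2d+1$, and only for a meagre set of data when $N\geq 2d+2$. No symmetry is assumed. When $N\geq 2d+2$ we also exhibit an open set of rotationally symmetric data in which the generic solution exists for all time.
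\end{abstract}

\maketitle

\section{Introduction}

A closed $d$-dimensional membrane moving in $\R^N$ under its own tension sweeps out a time-like minimal submanifold of Minkowski space $\R^{1,N}$. The Cauchy problem is locally well posed \cite{Mil}. The most familiar way for a solution to end is by \emph{collapse}: some point reaches the speed of light, and the time slices cease to be immersed. One would like to know when collapse is robust and when it is an accident of special data.

For strings ($d=1$) the equation can be solved explicitly, and the answer is known. Nguyen and Tian \cite{NT} showed that every closed string in $\R^{1,2}$ becomes singular. Jerrard, Novaga and Orlandi \cite{JNO} showed that singularities can still be stable in $\R^{1,3}$, while for $N\geq4$ the generic closed string is smooth for all time; see also \cite{KN}.

For $d\geq2$ there is no solution formula. Wong \cite{Won} proved that compact axially symmetric solutions, in any codimension, become singular through loss of immersivity. He pointed out that the symmetry makes this result much less general than those for strings, and left open whether regularity is lost together with immersivity. For hypersurfaces, the swallowtail structure of collapse has been studied formally and numerically \cite{EHHS,BP}, and Cai and Liu \cite{CL} proved blow-up for a class of radial graphs. Singularities of a different kind, modeled on the Simons cone, were constructed in \cite{BMP}. In the opposite direction there are special global solutions in high codimension, such as the rotating ones of Hoppe and Nicolai \cite{HN}. We know of no earlier result that locates, for $d\geq 2$, the codimension at which collapse stops being stable.

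We call a collapse \emph{type I} if the least singular value of the co-moving parametrization is comparable to the remaining time (Definition \ref{def:collapse}). The shrinking round sphere is an example in every codimension. Our main result is the following.

\begin{thm}[Rough Statement]\label{thm:rough}
Let $d\geq2$, and consider smooth closed $d$-dimensional initial data in $\R^N$.
\begin{enumerate}[(i)]
\item If $d+1\leq N\leq 2d+1$, a nonempty open set of data leads to type I collapse.
\item If $N\geq 2d+2$, the data leading to type I collapse form a meagre set.
\item If $N\geq 2d+2$, there is an explicit open set of $O(d)$-invariant data on $\Sp^1\times\Sp^{d-1}$ in which the generic solution is smooth for all $t\in\R$.
\end{enumerate}
\end{thm}

Setting $d=1$ in these inequalities gives the threshold of \cite{JNO}. We also show that a type I collapse involves no loss of regularity. Two limitations should be stated. Part (ii) is not a global existence theorem, since it does not exclude other kinds of singularity. And we do not settle the question raised in \cite{Won} of whether \emph{every} closed hypersurface becomes singular.

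The threshold comes from a dimension count. The differential of the parametrization takes values in the hyperplane orthogonal to the velocity. It therefore drops rank in codimension $N-d$, and this is to be compared with the dimension $d+1$ of the world-volume. The difficulty is to justify the count, because for $d\geq2$ the equation ceases to be strictly hyperbolic exactly where the rank drops. For (i) we must follow every small perturbation up to its own singular time. For (ii) we must carry a perturbation designed at the singular time back to the initial time.

Both tasks are handled by an energy estimate that survives a degeneration of any rank, in any codimension. We take the top-order minors of the parametrization as unknowns, a device from elastodynamics \cite{Qin} that has been used for the Born--Infeld and membrane equations \cite{Bre,Dua}. The minors control the normal derivatives and the divergence of a variation. The curl is recovered from the gauge condition, an idea that appears in the nondegenerate setting in \cite{AAR}. The resulting energies may blow up, but at a rate that does not depend on the number of derivatives, so that interpolation controls the lower norms. This last step is borrowed from work on shocks and on cosmological singularities \cite{Chr,FRS}.

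Section \ref{s:gauge} sets up the equations and section \ref{s:energy} proves the energy estimates. Section \ref{s:transversal} treats the stable singularities. In section \ref{s:main} we state and prove the precise form of parts (i) and (ii). Part (iii) is proved in section \ref{s:global}.

\section{Co-moving gauge and collapse}\label{s:gauge}

Fix a closed, connected, oriented manifold $\Sigma$ of dimension $d\geq2$, and a Riemannian metric $h_0$ on it with which to define norms. Let $\D$ be the set of pairs of smooth maps $X_0,V_0:\Sigma\to\R^N$ such that $X_0$ is an immersion, $V_0\cdot\dd X_0=0$ and $|V_0|<1$. With the $C^\infty$ topology, $\D$ is an open subset of a closed subset of a Fr\'echet space, so it is a metrizable Baire space.

Each datum determines a unique maximal smooth map $X:[0,T)\times\Sigma\to\R^N$ such that $X(t)$ is an immersion, $V=X_t$ is normal to it with $|V|<1$, and $(t,X)$ is minimal. This is the solution in \emph{co-moving gauge}; see \cite{Mil} and \cite[\S\S2--3]{Won}. We use the standard facts that $T$ is lower semicontinuous on $\D$, and that on compact subintervals of $[0,T)$ the solution depends continuously on the datum in $C^\infty$.

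Let $g$ be the metric induced by $X(t)$. By \cite[\S3]{Won} the volume form $\rho=(1-|V|^2)^{-1/2}\dvol_g$ is independent of time. We call it the \emph{density} of the solution. With $\sigma=\dvol_g/\rho$, the equations of motion are
\begin{gather}
X_{tt}=\dv_\rho(\sigma^2g^{-1}\dd X),\label{eq:motion}\\
V\cdot\dd X=0,\qquad |V|^2+\sigma^2=1.\label{eq:constraints}
\end{gather}
Conversely, a family of immersions satisfying these equations is a solution.

In coordinates with $\rho=\dd y^1\wedge\dots\wedge\dd y^d$, the matrix $\sigma^2g^{-1}$ is the cofactor matrix of $g$. So the equations are polynomial, and make sense for maps that are not immersions. For any smooth $Y(t,y)$, with $g$ and $\sigma$ computed from $Y$, define the \emph{defects}
\[
\mathfrak f=Y_{tt}-\dv_\rho(\sigma^2g^{-1}\dd Y),\qquad \mathfrak c=Y_t\cdot\dd Y,\qquad \mathfrak e=|Y_t|^2+\sigma^2-1.
\]
The derivative of $\frac12\sigma^2$ with respect to $\partial_iY$ is $\sigma^2g^{ij}\partial_jY$, and this gives
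\begin{equation}\label{eq:propagate}
\partial_t\mathfrak c=\tfrac12\dd\mathfrak e+\mathfrak f\cdot\dd Y,\qquad
\partial_t\mathfrak e=2\dv_\rho(\sigma^2g^{-1}\mathfrak c)+2\,\mathfrak f\cdot Y_t.
\end{equation}

In the same coordinates set
\[
P=\partial_1X\wedge\dots\wedge\partial_dX\in\Lambda^d\R^N,\qquad
A^i\varphi=\partial_1X\wedge\dots\wedge\varphi\wedge\dots\wedge\partial_dX,
\]
where $\varphi\in\R^N$ replaces $\partial_iX$. Then $P$ is a globally defined function with $|P|=\sigma$, and $A$ is a vector field with values in $\mathrm{Hom}(\R^N,\Lambda^d\R^N)$. Symmetry of second derivatives gives $\partial_iA^i=0$. Hence the operator $\A u=A^i\partial_iu$ has adjoint $\A^*p=-(A^i)^{T}\partial_ip$ in $L^2(\rho)$. Since $(A^i)^TP=\sigma^2g^{ij}\partial_jX$, a solution satisfies
\begin{equation}\label{eq:system}
V_t=-\A^*P,\qquad P_t=\A V,\qquad \dd V\barwedge\dd X=0.
\end{equation}
Here $(\alpha\barwedge\beta)_{ij}=\alpha_i\cdot\beta_j-\alpha_j\cdot\beta_i$ for $\R^N$-valued one-forms, so that $\alpha\barwedge\beta=-\beta\barwedge\alpha$. The last equation in \eqref{eq:system} is the exterior derivative of $V\cdot\dd X=0$.

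We measure the size of a solution, and its distance from degeneracy, by
\[
\low{X}(t)=\|X(t)\|_{C^3}+\|X_t(t)\|_{C^2},\qquad
\mu(t)=\min\{|\dd X(t)e| : e\in T\Sigma,\ |e|=1\}.
\]

\begin{defn}\label{def:collapse}
A solution \emph{collapses} if $T<\infty$ and $\low{X}$ is bounded on $[0,T)$. The collapse is of \emph{type I} if moreover $\mu(t)\geq c(T-t)$ for some $c>0$.
\end{defn}

In any collapse $\mu$ is Lipschitz, and it tends to zero by Corollary \ref{cor:regular}(a) below. So type I means that $\mu$ is comparable to $T-t$. The round sphere $X=r(t)\theta$, with $\dot r^2+r^{2d}=1$, has a type I collapse.

\section{Energy estimates}\label{s:energy}

In this section $X$ is a solution, on some time interval, with $\low{X}\leq B$. Constants $C$ depend only on $B$, $\Sigma$, $h_0$, $N$ and a $C^2$ bound for $\log(\rho/\dvol_{h_0})$. Constants $C_k$ may depend also on $k$ and on finitely many higher derivatives of $\rho$. We write $\|\cdot\|$ for the norm of $L^2(\rho)$.

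Let $h$ be the metric conformal to $h_0$ whose volume form is $\rho$. We compute $\mu$ with $h$, which changes it by a bounded factor. At each point choose an oriented $h$-orthonormal frame in which $\partial_iX=\lambda_i\tau_i$, with $\tau_i$ orthonormal and $\mu\leq\lambda_i\leq C$. Then $\sigma=\prod\lambda_i$. For $u:\Sigma\to\R^N$ and a two-form $\omega$ define
\[
|\dd u|_*^2=\sum_i\frac{\sigma^2}{\lambda_i^2}|\partial_iu|^2,\qquad
|\omega|_*^2=\sum_{i<j}\frac{\sigma^2}{\lambda_i^2\lambda_j^2}\omega_{ij}^2=\sigma^2|\omega|_g^2,
\]
and let $\|\cdot\|_*$ be the corresponding $L^2$ norms. Let $\dot A[u]$ be the first variation of $A$ when $X$ varies in the direction $u$. In $\dot A^i[u]\varphi$ one factor is $\varphi$, one is some $\partial_ju$, and the others have total length $\sigma/(\lambda_i\lambda_j)$. From this and the definitions,
\begin{equation}\label{eq:pointwise}
\begin{gathered}
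|\dot A[u]|\leq C\mu^{-1}|\dd u|_*,\qquad |\dd u\barwedge\beta|_*\leq C\mu^{-1}|\dd u|_*|\beta|,\\
|\omega|_*\leq C|\omega|,\qquad |\dd u|\leq\mu^{1-d}|\dd u|_*.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:divcurl}
For every smooth $u:\Sigma\to\R^N$,
\[
\|\dd u\|_*\leq C\big(\|\A u\|+\|\dd u\barwedge\dd X\|_*+\mu^{-1}\|u\|\big).
\]
\end{lem}

\begin{proof}
Write $\partial_iu=\lambda_i(\sum_jU_{ij}\tau_j+n_i)$ with $n_i$ normal. Expanding the wedge products gives
\begin{align*}
|\dd u|_*^2&=\sigma^2\Big(|U|^2+\sum|n_i|^2\Big),&
|\dd u\barwedge\dd X|_*^2&=\sigma^2\big(|U|^2-\tr U^2\big),\\
|\A u|^2&=\sigma^2\Big((\tr U)^2+\sum|n_i|^2\Big),&
\langle P,\dot A^i[u]\partial_iu\rangle&=\sigma^2\big((\tr U)^2-\tr U^2\big).
\end{align*}
Therefore
\[
|\dd u|_*^2=|\A u|^2+|\dd u\barwedge\dd X|_*^2-\langle P,\dot A^i[u]\partial_iu\rangle.
\]
The field $\dot A[u]$ is divergence free, because $A$ is divergence free for every $X$. So the integral of the last term is $\int\langle\partial_iP,\dot A^i[u]u\rangle\rho$. By \eqref{eq:pointwise} this is at most $C\mu^{-1}\|u\|\,\|\dd u\|_*$, and the lemma follows.
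\end{proof}

For time-dependent $u$ and $p$, with values in $\R^N$ and $\Lambda^d\R^N$, put $\omega=\dd u\barwedge\dd X$ and
\[
E[u,p]=\big(\|u_t\|^2+\|p\|^2+\|\omega\|_*^2\big)^{1/2}+\mu^{-1}\|u\|.
\]

\begin{lem}\label{lem:linear}
Suppose that
\[
u_{tt}+\A^*p=f_1,\qquad p_t-\A u_t=f_2,\qquad \omega_t=f_3,\qquad p-\A u=f_4.
\]
Then $E=E[u,p]$ satisfies $\|\dd u\|_*\leq C(E+\|f_4\|)$ and, for almost every $t$,
\[
|E'|\leq C\mu^{-1}E+\|f_1\|+\|f_2\|+\|f_3\|_*.
\]
\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem:divcurl}. For the second, the terms with $\A$ and $\A^*$ cancel in the derivative of $\|u_t\|^2+\|p\|^2$. Next,
\[
|\partial_tg(e,e)|\leq C|\dd Xe|\,|e|\leq C\mu^{-1}g(e,e),
\]
so differentiating the weight in $|\omega|_*^2=\sigma^2|\omega|_g^2$ costs at most $C\mu^{-1}|\omega|_*^2$. Finally $|\mu'|\leq C$, so the derivative of $\mu^{-1}\|u\|$ is bounded by $C\mu^{-1}E$.
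\end{proof}

Fix finitely many vector fields that span $T\Sigma$. Let $Z^\alpha$ denote a string of $|\alpha|$ Lie derivatives along them, and define
\[
\E_k=1+\sum_{1\leq|\alpha|\leq k}E[Z^\alpha X,Z^\alpha P].
\]
Directly from the definition,
\begin{equation}\label{eq:equiv}
\begin{gathered}
\mu^{-1}\|\dd X\|_{H^{k-1}}+\|V\|_{H^k}+\|P\|_{H^k}\leq C_k\E_k,\\
\E_k\leq C_k\mu^{-1}\big(1+\|X\|_{H^{k+1}}+\|V\|_{H^k}\big).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:high}
For every $k\geq3$ we have $|\E_k'|\leq(C\mu^{-1}+C_k)\E_k$, where $C$ is independent of $k$.
\end{prop}

\begin{proof}
Let $u=Z^\alpha X$ and $p=Z^\alpha P$. Apply $Z^\alpha$ to \eqref{eq:system} and to the definition of $P$. Lie derivatives commute with $\dd$, so the hypotheses of Lemma \ref{lem:linear} hold with
\begin{align*}
f_1&=(\dot A^i[u])^T\partial_iP+r_1,& f_2&=\dot A^i[u]\partial_iV+r_2,\\
f_3&=2\,\dd u\barwedge\dd V+r_3,& f_4&=r_4.
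\end{align*}
The terms displayed are all those that contain $|\alpha|+1$ derivatives of $X$. We claim that
\begin{equation}\label{eq:remainders}
\|r_1\|+\|r_2\|+\|r_3\|\leq C_k\E_k,\qquad \|r_4\|\leq C_k\|\dd X\|_{H^{k-1}}\leq C_k\mu\E_k.
\end{equation}
We use the Moser inequality \cite[Ch.~13, \S3]{Tay}: a product of derivatives of $\varphi_1,\dots,\varphi_s$, of total order at most $n$, has $L^2$ norm at most $C_n\sum_i\|\varphi_i\|_{H^n}\prod_{j\neq i}\|\varphi_j\|_{L^\infty}$.

The expressions $r_4$ and $Z^\alpha A-\dot A[u]$ are sums of products of derivatives of $\dd X$, with smooth coefficients. Each product either has total order at most $k-1$, or has at least two differentiated factors and so has total order at most $k-2$ in $\nabla\dd X$. Both expressions are therefore bounded by $C_k\|\dd X\|_{H^{k-1}}$.

The other terms of $r_1$ are $(Z^\beta A)^T\dd Z^\gamma P$ with $|\beta|,|\gamma|\geq1$ and $|\beta|+|\gamma|\leq k$. If $|\beta|=1$ the term is bounded by $C_k\|P\|_{H^k}$. If $|\beta|\geq2$ it has total order at most $k-3$ in the $2$-jets of $A$ and $P$, which are bounded because $\low{X}\leq B$. It is then bounded by $C_k(\|A\|_{H^{k-1}}+\|P\|_{H^{k-1}})$. The same argument applies to $r_2$, with $V$ in place of $P$. The terms $\dd Z^\beta V\barwedge\dd Z^\gamma X$ of $r_3$ have total order at most $k-2$ in the $2$-jets of $V$ and $X$. With \eqref{eq:equiv} this proves \eqref{eq:remainders}.

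By \eqref{eq:pointwise} and Lemma \ref{lem:linear}, the displayed terms of $f_1,f_2,f_3$ contribute at most
\[
C\mu^{-1}\|\dd u\|_*\leq C\mu^{-1}E[u,p]+C\mu^{-1}\|r_4\|.
\]
Hence $|E[u,p]'|\leq C\mu^{-1}E[u,p]+C_k\E_k$. Now sum over $\alpha$.
\end{proof}

\begin{cor}\label{cor:regular}
Let $X$ be a solution on $[t_0,t_1)$ with $\low{X}\leq B$ and $t_1-t_0\leq1$.
\begin{enumerate}[(a)]
\item If $\inf\mu>0$, the solution continues past $t_1$.
\item If $\mu(t)\geq c(t_1-t)$, then for every $l$
\[
\|X_{tt}(t)\|_{C^l}\leq K_l(t_1-t)^{-1/2}.
\]
Here $K_l$ depends only on $l$, $B$, $c$, and bounds for finitely many derivatives of $X(t_0)$, $V(t_0)$ and $\log(\rho/\dvol_{h_0})$. In particular $X$ extends smoothly to $[t_0,t_1]\times\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a) every $\E_k$ is bounded. So $(X,V)$ converges smoothly as $t\nearrow t_1$, and the limit lies in $\D$ by \eqref{eq:constraints}.

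In case (b), \eqref{eq:equiv} gives $\E_k(t_0)\leq K/(t_1-t_0)$. Proposition \ref{prop:high} then gives $\E_k(t)\leq K(t_1-t)^{-M}$, where $M=\max(1,C/c)$ is independent of $k$ and $K$ may depend on $k$. By \eqref{eq:motion}, Sobolev embedding and interpolation,
\[
\|X_{tt}\|_{C^l}\leq K\big(1+\|\dd X\|_{H^{l+1+d}}\big)\leq K\E_k^{\theta},\qquad\theta=\frac{l+1+d}{k-1}.
\]
Choose $k$ so that $\theta M\leq\frac12$. The resulting bound is integrable in time, so $X$ and $V$ converge in every $C^l$. Higher time derivatives are then controlled by \eqref{eq:motion}.
\end{proof}

We also need to compare a solution with an approximate solution.

\begin{prop}\label{prop:diff}
Let $Y$ be a smooth map with $\low{Y}\leq B$, and with defects $\mathfrak f,\mathfrak c$ relative to the density of $X$. Put $u=X-Y$ and $E=E[u,P_X-P_Y]$. There is $\epsilon_1>0$, with the same dependence as $C$, such that
\[
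|E'|\leq C\mu^{-1}E+C(\|\mathfrak f\|+\|\dd\mathfrak c\|)
\]
as long as $\|\dd u\|_{L^\infty}\leq\epsilon_1\mu^{d-1}$. Moreover $\|u\|+\|u_t\|\leq CE$ and $E\leq C\mu^{-1}(\|u\|_{H^1}+\|u_t\|)$.
\end{prop}

\begin{proof}
Subtracting the equations, we can apply Lemma \ref{lem:linear} with
\begin{align*}
f_1&=(A_X^i-A_Y^i)^T\partial_iP_Y-\mathfrak f,& f_2&=(A_X^i-A_Y^i)\partial_iY_t,\\
f_3&=\dd u\barwedge(\dd V+\dd Y_t)-\dd\mathfrak c,& f_4&=O(|\dd u|^2).
\end{align*}
Also $A_X-A_Y=\dot A[u]+O(|\dd u|^2)$. The hypothesis and \eqref{eq:pointwise} give $|\dd u|^2\leq\epsilon_1|\dd u|_*$. For small $\epsilon_1$ we can thus absorb $f_4$ and obtain $\|\dd u\|_*\leq CE$. The differential inequality now follows from \eqref{eq:pointwise}. The last two bounds are immediate.
\end{proof}

\section{Transversal collapse}\label{s:transversal}

Let $X$ be smooth up to time $T$, with $X_t\cdot\dd X=0$. Call $(T,y)$ \emph{degenerate} if $\dd X(T,y)$ is not injective. If $\partial_eX=0$ at such a point, differentiating $X_t\cdot\partial_eX=0$ shows that $\partial_t\partial_eX$ and $\partial_i\partial_eX$ are orthogonal to $X_t$ there.

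\begin{defn}
A degenerate point is \emph{transversal} if $X_t\neq0$, the kernel of $\dd X$ is a line $\R e$, and the vectors $\partial_t\partial_eX,\partial_1\partial_eX,\dots,\partial_d\partial_eX$ together with the range of $\dd X$ span $X_t^\perp$. A solution has a \emph{transversal collapse} if it extends smoothly to its finite lifespan $T$ and all degenerate points at time $T$ are transversal.
\end{defn}

The condition does not depend on coordinates. It can hold only if $(d+1)+(d-1)\geq N-1$, that is, $N\leq2d+1$. In the next proposition the reference map need not solve the equation.

\begin{prop}\label{prop:persist}
Let $\bar X$ be smooth near $\{T\}\times\Sigma$, with $\bar X_t\cdot\dd\bar X=0$ for $t\leq T$. Suppose that $\bar X(t)$ is an immersion for $t<T$ but not for $t=T$, and that all degenerate points at time $T$ are transversal. Then $\bar\mu(t)\geq c(T-t)$ for $t<T$ near $T$, and there is $\epsilon>0$ with the following property.

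Let $\delta_n\searrow0$, and let $(X_n,V_n)\in\D$ have densities $\rho_n$. Assume that $X_n$, $V_n$ and $\log(\rho_n/\dvol_{h_0})$ are bounded in every $C^k$, and that
\[
\|X_n-\bar X(T-\delta_n)\|_{C^3}\leq\epsilon\delta_n,\qquad\|V_n-\bar X_t(T-\delta_n)\|_{C^3}\leq\epsilon.
\]
Then for large $n$ the solution with datum $(X_n,V_n)$ at time $T-\delta_n$ has a transversal collapse at a time $T_n$ with $|T_n-T|<\delta_n$.
\end{prop}

\begin{proof}
We first describe the degenerate set by equations. Let $z_0=(T,y_0)$ be degenerate. Choose coordinates on $\Sigma$ with $e=\partial_1$. Choose an orthonormal basis of $\R^N$ whose last vector is parallel to $\bar X_t(z_0)$ and whose preceding $d-1$ vectors span the range of $\dd\bar X(z_0)$. For an $N\times d$ matrix $F$, let $F^\flat$ be $F$ without its last row, and write
\[
F^\flat=\begin{pmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{pmatrix},\qquad
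\Phi(F)=F_{11}-F_{12}F_{22}^{-1}F_{21}\in\R^{N-d},
\]
where $F_{22}$ is of size $(d-1)\times(d-1)$. For $F$ near $\dd\bar X(z_0)$ the block $F_{22}$ is invertible, and:
\begin{enumerate}[(A)]
\item $|Fv|\geq c|\Phi(F)|\,|v|$ for all $v$, and $F^\flat$ has a kernel exactly when $\Phi(F)=0$;
\item if the columns of $F$ are orthogonal to a vector near $\bar X_t(z_0)$, then $|Fv|\leq C|F^\flat v|$.
\end{enumerate}
Transversality says that $\Phi(\dd\bar X)$ is a submersion at $z_0$. Let $R$ be a right inverse of its derivative there.

For a map $u(t,y)$ put $\Psi_u=\Phi(\dd\bar X+\dd u)$. There are neighborhoods $U'\Subset U$ of $z_0$ and constants $\epsilon_2,C_1$ such that the following holds whenever $\dd u$ has supremum and Lipschitz constant at most $\epsilon_2$:
\begin{equation}\label{eq:zero}
\text{each $z\in U'$ lies within $C_1|\Psi_u(z)|$ of a zero of $\Psi_u$ in $U$.}
\end{equation}
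Indeed $s\mapsto s-\Psi_u(z+Rs)$ is a contraction of the ball $|s|\leq2|\Psi_u(z)|$. Cover the degenerate points at time $T$ by finitely many such sets $U'$. Outside them, $\dd\bar X$ is uniformly injective for $t$ near $T$.

By (A) and (B), $\Psi_0$ has no zeros with $t<T$. So \eqref{eq:zero} gives $|\Psi_0|\geq(T-t)/C_1$ in $U'$, and (A) gives $\bar\mu(t)\geq c(T-t)$.

Now let $X$ be the solution with the $n$th datum, and write $\delta=\delta_n$. Fix $\epsilon_3>0$ small compared with $\epsilon_2$, and let $\epsilon\leq\epsilon_3/4$. Let $t_1\leq T+\delta$ be maximal such that $X$ exists on $[T-\delta,t_1)$ and satisfies
\begin{equation}\label{eq:boot}
\|X-\bar X\|_{C^3}+\|V-\bar X_t\|_{C^3}\leq\epsilon_3.
\end{equation}
Put $u=X-\bar X$ on this interval, and extend $u$ to be constant in $t$ on either side. Then \eqref{eq:zero} applies.

We claim that $\Psi_u$ has no zero with $t<t_1$. For $t\geq T-\delta$ this follows from (A) and (B), since $X(t)$ is an immersion. A zero with $t<T-\delta$ would give $\bar\mu(t)\leq C\|\dd u(T-\delta)\|_{L^\infty}\leq C\epsilon\delta$, again by (A) and (B). For small $\epsilon$ this contradicts $\bar\mu(t)\geq c\delta$.

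By \eqref{eq:zero} and (A) we conclude that $\mu(t)\geq c(t_1-t)$ on $[T-\delta,t_1)$, with $c$ independent of $n$. Corollary \ref{cor:regular}(b) gives $\|X_{tt}\|_{C^3}\leq K(t_1-t)^{-1/2}$, with $K$ independent of $n$. Integrating,
\[
\|V-\bar X_t\|_{C^3}\leq\epsilon+K\delta^{1/2},\qquad\|X-\bar X\|_{C^3}\leq3\epsilon\delta+K\delta^{3/2}.
\]
For large $n$ this improves \eqref{eq:boot}. It also gives $|\Psi_u(z_0)|\leq C(3\epsilon\delta+K\delta^{3/2})$. If $\epsilon$ is small and $n$ is large, \eqref{eq:zero} produces a zero of $\Psi_u$ with $t<T+\delta/2$. So $t_1<T+\delta$, and $t_1$ must be the lifespan of $X$.

By Corollary \ref{cor:regular}(b), $X$ is smooth up to $t_1$. Its degenerate points lie in the sets $U'$. There $F_{22}$ is invertible and $\Phi(\dd X)$ is a submersion, by \eqref{eq:boot}. So these points are transversal.
\end{proof}

\begin{prop}\label{prop:example}
If $\Sigma=\Sp^d$ and $d+1\leq N\leq2d+1$, some datum leads to a transversal collapse.
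\end{prop}

\begin{proof}
Let $W:\Sp^d\to\R^{d+1}\subset\R^N$ parametrize an ellipsoid with distinct semi-axes, and let $\nu_0$ be its inward unit normal in $\R^{d+1}$. The largest principal curvature $\kappa_0$ is attained only at the two ends of the longest axis, and there only in the direction of the shortest axis. Near each of these two points take coordinates $y$, centered at the point, with $\partial_1$ in that direction. Since $N-d-1\leq d$, we can choose a smooth map $b$ from $\Sp^d$ to the orthogonal complement of $\R^{d+1}$ such that, near both points,
\[
b=(y_1y_1,\ y_1y_2,\ \dots,\ y_1y_{N-d-1}).
\]
If $N=d+1$ we take $b=0$. Put
\[
\nu=\frac{\nu_0+b}{\sqrt{1+|b|^2}},\qquad\bar X=W+t\nu,\qquad T=1/\kappa_0.
\]
Then $\bar X_t\cdot\dd\bar X=0$. The part of $\dd\bar X$ tangent to $W$ is $\dd W(I-tS/\sqrt{1+|b|^2})$, where $S$ is the shape operator of the ellipsoid. So $\bar X(t)$ is an immersion for $0\leq t<T$, and $\bar X(T)$ is degenerate exactly at the two chosen points, with kernel $\R\partial_1$. At those points the range of $\dd\bar X$ is spanned by $\partial_2W,\dots,\partial_dW$, and $\partial_t\partial_1\bar X=-\kappa_0\partial_1W$. The components of $\partial_j\partial_1\bar X$ orthogonal to $\R^{d+1}$ are $T\partial_j\partial_1b$, and they span that complement. Both points are therefore transversal.

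Let $\epsilon$ be given by Proposition \ref{prop:persist}. Take $\rho=\Lambda\,\dvol_W$ with $\Lambda$ a large constant, and set $X_n=\bar X(T-1/n)$ and $V_n=\sqrt{1-\sigma_n^2}\,\nu$, where $\sigma_n=\dvol_{X_n}/\rho$. The functions $\Lambda^2\sigma_n^2$ are bounded in every $C^k$, independently of $\Lambda$. So for $\Lambda$ large, $(X_n,V_n)$ lies in $\D$, has density $\rho$, and satisfies $\|V_n-\nu\|_{C^3}\leq\epsilon$. Proposition \ref{prop:persist} applies.
\end{proof}

\section{The Main Theorem}\label{s:main}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\Sigma$ be a closed, connected, oriented manifold of dimension $d\geq2$.
\begin{enumerate}[(a)]
\item A solution with a type I collapse extends to a smooth map on $[0,T]\times\Sigma$, and $X(T)$ is not an immersion.
\item Every transversal collapse is of type I. The data leading to transversal collapse form an open subset of $\D$, on which the lifespan is continuous. For $\Sigma=\Sp^d$ this set is nonempty whenever $d+1\leq N\leq2d+1$.
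\item If $N\geq2d+2$, the data leading to type I collapse form a meagre subset of $\D$.
\end{enumerate}
\end{thm}

Part (a) is contained in Corollary \ref{cor:regular}. For part (c) we must know that the constraints \eqref{eq:constraints} leave enough freedom at the singular time, where they are themselves degenerate.

\begin{lem}\label{lem:family}
Let $\bar X$ have a type I collapse at time $T$. There are smooth maps $X^a,V^a:\Sigma\to\R^N$, depending smoothly on $a$ near $0$ in some $\R^n$, with these properties. They satisfy \eqref{eq:constraints} with the density of $\bar X$. They equal $\bar X(T),\bar V(T)$ at $a=0$. And for each unit vector $e\in T\Sigma$ with $\dd\bar X(T)e=0$, the map $a\mapsto\dd X^ae$ has rank at least $N-1$ at $a=0$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\Sigma$ be the degenerate set at time $T$. Choose a neighborhood $O$ of $\Gamma$ on which $\sigma<\frac12$, and put $\nu=\bar V/|\bar V|$ there. On $\Gamma$ the function $|\bar V|$ attains its maximum value $1$, so $\dd\nu=\dd\bar V$. Thus for unit vectors $e$ based on $\Gamma$,
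\[
|\dd\bar X(T)e-s\,\dd\nu\,e|\geq|\dd\bar X(T-s)e|-Cs^2\geq cs-Cs^2.
\]
Fix a small $s>0$ and shrink $O$. Then $W=\bar X(T)-s\nu$ is an immersion of $O$, and $\nu$ is a unit normal to it.

Let $\varphi,\psi\in C_c^\infty(O;\R^N)$ be small. Let $\nu'$ be the normalized projection of $\nu+\psi$ onto the normal space of $W+\varphi$, and set
\[
X'=W+\varphi+s\nu',\qquad V'=\sqrt{1-\sigma(X')^2}\,\nu'.
\]
This pair satisfies \eqref{eq:constraints}. It agrees with $(\bar X(T),\bar V(T))$ outside the supports of $\varphi$ and $\psi$, so it extends to $\Sigma$.

We compute the first variation of $\dd X'e$, for $e$ based at $y\in\Gamma$. First take $\varphi=0$ and $\psi=\chi\xi$, where $\chi(y)=0$ and the field $\xi$ is normal to $W$ and orthogonal to $\nu$. The variation of $\nu'$ is $\psi$, so that of $\dd X'e$ is $s(\partial_e\chi)\xi$. Next take $\psi=0$ and $\varphi=\chi\nu$, where $\chi$ and $\dd\chi$ vanish at $y$. The variation of $\nu'$ is minus the gradient of $\chi$ along $W$, so that of $\dd X'e$ is $-s(\mathrm{Hess}\,\chi)e$, an arbitrary tangent vector of $W$. Together these variations span $\nu^\perp$.

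The set of unit vectors $e$ in question is compact, and the rank condition is open. So a finite-dimensional space of pairs $(\varphi,\psi)$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (b), let $\bar X$ have a transversal collapse at $T$, and extend it smoothly past $T$ in any way. The collapse is of type I by Proposition \ref{prop:persist}. Consider a sequence of data converging to that of $\bar X$. For each fixed $\delta>0$ their solutions converge smoothly to $\bar X$ at time $T-\delta$. So if $\delta_n\to0$ slowly enough, their values at time $T-\delta_n$ satisfy the hypotheses of Proposition \ref{prop:persist}. This proves openness, and continuity of the lifespan. Nonemptiness is Proposition \ref{prop:example}.

We turn to (c). For $j\in\mathbf N$ let
\[
S_j=\{(X_0,V_0)\in\D:\ T\leq j\ \text{ and }\ \mu(t)\geq(T-t)/j\ \text{ for }0\leq t<T\}.
\]
This set is closed, by continuous dependence and the lower semicontinuity of $T$. Every datum leading to type I collapse lies in some $S_j$. We show that it cannot be an interior point of $S_j$. All such data then lie in the union of the closed nowhere dense sets $\partial S_j$, which proves (c).

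Suppose that $\bar X$ has a type I collapse at $T$, with density $\bar\rho$, and that $S_j$ contains a $C^l$ neighborhood of its datum, with $l\geq3$. Put $k=2(l+d)$, so that
\begin{equation}\label{eq:interp}
\|u\|_{C^l}\leq C\|u\|^{1/2}\|u\|_{H^k}^{1/2}.
\end{equation}
We will fix an integer $p\geq2$, then a much larger integer $K$, and finally let $\delta\to0$. Put
\[
\eta=\delta^p,\qquad\kappa=\eta^N,\qquad t_0=T-\delta.
\]
Multiplicative constants below may depend on $K$ but not on $\delta$. The exponents $M$ and $M'$ depend on neither $p$ nor $K$, because for small $\delta$ we always apply section \ref{s:energy} with $B=\sup\low{\bar X}+1$ and with a density close to $\bar\rho$.

\emph{Step 1: approximate solutions.} Take the family of Lemma \ref{lem:family}. Solving \eqref{eq:motion} recursively in powers of $t-T$, we obtain polynomials $Y^a$ in $t-T$ of degree $K+1$. They depend smoothly on $a$, have Cauchy data $(X^a,V^a)$ at time $T$, and have defect $\mathfrak f=O(|t-T|^K)$ in every spatial $C^m$ norm. The defects $\mathfrak c$ and $\mathfrak e$ vanish at time $T$, so by \eqref{eq:propagate} and induction they are also $O(|t-T|^K)$. Note that $Y^0$ is the Taylor polynomial of $\bar X$.

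\emph{Step 2: choice of the parameter.} We claim that there is $\delta_0>0$ such that, for all small $\eta$, some $a$ with $|a|\leq\eta$ satisfies
\begin{equation}\label{eq:miss}
|\dd Y^a(t)e|\geq\kappa\qquad\text{for all }|t-T|\leq\delta_0\text{ and all unit }e\in T\Sigma.
\end{equation}
Consider $G(a,t,e)=\dd Y^a(t)e$ near a point $(0,T,e_0)$. Either $G$ is bounded away from zero there, or by Lemma \ref{lem:family} some $N-1$ of its components are uniformly bi-Lipschitz functions of some $N-1$ components of $a$. By compactness, for small $\delta_0$ and each fixed $(t,e)$, the set where $|G|\leq C\kappa$ occupies a fraction at most $C'(\kappa/\eta)^{N-1}$ of the ball $|a|\leq\eta$. The pairs $(t,e)$ form a manifold of dimension $2d$, which has a $\kappa$-net of $C\kappa^{-2d}$ points. Since $G$ is Lipschitz, \eqref{eq:miss} fails on a fraction at most
\[
C\kappa^{N-1-2d}\eta^{1-N}\leq C\kappa\eta^{1-N}=C\eta
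\]
of the ball. This is the only place where $N\geq2d+2$ is used. Fix such an $a$ and write $Y=Y^a$.

\emph{Step 3: exact data.} At time $t_0$ the Cauchy data of $Y$ and $\bar X$ differ by $O(\eta)$, so the singular values of $\dd Y(t_0)$ are at least $c\delta$. Let $X(t_0)=Y(t_0)$, and let $V(t_0)$ be the normal part $Y_t-\dd Y\,g^{-1}\mathfrak c$ of $Y_t(t_0)$. Division by $\sigma^2\geq c\delta^{2d}$ costs a fixed power of $\delta$ in $C^{k+2}$. Hence there is $K'$, equal to $K$ minus a constant depending only on $k$ and $d$, such that
\[
V(t_0)-Y_t(t_0)=O(\delta^{K'}),\qquad\frac{1-|V(t_0)|^2}{(\dvol_g/\bar\rho)^2}-1=O(\delta^{K'})\qquad\text{in }C^{k+2}.
\]
So $(X(t_0),V(t_0))\in\D$, and its density satisfies $\rho/\bar\rho=1+O(\delta^{K'})$. Let $X$ be the solution with this datum at time $t_0$. Relative to $\rho$ we have $\|\mathfrak f\|+\|\dd\mathfrak c\|=O(\delta^{K'})$, both for $\bar X$ on $[0,T]$ and for $Y$ on any interval $|t-T|\leq C\delta$. We take $K'\geq p$.

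\emph{Step 4: back to the initial time.} Evolve $X$ backwards from $t_0$ for as long as $t\geq0$ and $\low{X-\bar X}\leq\delta^d$. On this interval $\mu\geq c(T-t)\geq c\delta$. So the smallness condition of Proposition \ref{prop:diff} holds, and $\int\mu^{-1}\dd t\leq C\log(1/\delta)$. Propositions \ref{prop:high} and \ref{prop:diff} give, for $u=X-\bar X$,
\[
\|u\|+\|u_t\|\leq C\eta\delta^{-M},\qquad\|u\|_{H^k}+\|u_t\|_{H^k}\leq C\delta^{-M}.
\]
Fix $p\geq2(M+d+1)$. Then \eqref{eq:interp} gives $\|u\|_{C^l}+\|u_t\|_{C^l}\leq C\delta^{d+1}$, which improves the assumed bound. By Corollary \ref{cor:regular}(a), with time reversed, $X$ exists on $[0,t_0]$. For small $\delta$ its datum at time $0$ lies in $S_j$.

\emph{Step 5: forward to the lifespan.} Let $T'>t_0$ be the lifespan of $X$. Membership in $S_j$ gives $\mu(t)\geq(T'-t)/j$. Since $\mu(t_0)\leq C\delta$, we get $T'-t_0\leq C\delta$. Evolve forwards from $t_0$ for as long as $t<T'$ and $\low{X-Y}\leq\kappa^d$. On this interval \eqref{eq:miss} gives
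\[
\mu(t)\geq c\max(T'-t,\kappa),\qquad\text{so}\qquad\int\mu^{-1}\dd t\leq C\log(1/\kappa).
\]
Propositions \ref{prop:high} and \ref{prop:diff} apply again. For $u=X-Y$ they give
\[
\|u\|+\|u_t\|\leq C\delta^{K'}\kappa^{-M'},\qquad\|u\|_{H^k}+\|u_t\|_{H^k}\leq C\kappa^{-M'}.
\]
Fix $K$ so large that $K'/2>pN(M'+d)$. Then \eqref{eq:interp} gives $\low{X-Y}\leq\frac12\kappa^d$ for small $\delta$, so the assumed bound holds on all of $[t_0,T')$. But then $\low{X}$ is bounded and $\mu\geq c\kappa$ on that interval. By Corollary \ref{cor:regular}(a) the solution continues past $T'$, which is a contradiction.
\end{proof}

\section{Global solutions}\label{s:global}

Let $N=2d+m$ with $m\geq2$, and let $\Sigma=\Sp^1\times\Sp^{d-1}$. We consider maps
\[
X(t,y,\theta)=(\xi_1\theta,\ \xi_2\theta,\ z)\in\R^d\times\R^d\times\R^m,
\]
where the \emph{generatrix} $x=(\xi,z)\in\R^2\times\R^m$ depends only on $(t,y)$. These maps are equivariant under $O(d)$. When $\xi_2\equiv0$ they are axially symmetric in the sense of \cite{Won}, and then they become singular in finite time.

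Let $\D_{\mathrm{sym}}\subset\D$ be the closed subset of data of this form. Such a datum is a pair $(x_0,v_0)$ with $\xi_0\neq0$, $\partial_yx_0\neq0$, $v_0\cdot\partial_yx_0=0$ and $|v_0|<1$. Put $w=|\xi|^{d-1}$. Following \cite{Won}, we parametrize the generatrix by $y\in\R/L\mathbf Z$ so that the density is $\dd y\wedge\dvol_{\Sp^{d-1}}$. Then \eqref{eq:motion} and \eqref{eq:constraints} become
\begin{gather}
x_{tt}=\partial_y(w^2x_y)-|x_y|^2w\nabla w,\label{eq:red}\\
x_t\cdot x_y=0,\qquad|x_t|^2+w^2|x_y|^2=1.\label{eq:redcon}
\end{gather}
Up to a constant factor, $L$ is the energy and $J=\int(\xi_1\partial_t\xi_2-\xi_2\partial_t\xi_1)\,\dd y$ is an angular momentum. Define the open set
\[
\mathcal O=\Big\{(x_0,v_0)\in\D_{\mathrm{sym}}:\ \big(|J|/L\big)^d>dL/2\Big\}.
\]
It is nonempty. For instance, let $\xi_0=(R,0)$, let $z_0$ trace a unit circle, and let $v_0=((0,\frac12),0)$. Then $|J|/L=R/2$, while $L$ is a constant times $R^{d-1}$. So the datum lies in $\mathcal O$ for large $R$.

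\begin{thm}\label{thm:global}
For a residual set of data in $\mathcal O$, the solution is a smooth time-like minimal immersion of $\R\times\Sigma$.
\end{thm}

\begin{proof}
We first show that \eqref{eq:red} has a global smooth solution for each datum in $\mathcal O$. The system is strictly hyperbolic while $\xi\neq0$. It preserves $J$, and by \eqref{eq:propagate} it preserves \eqref{eq:redcon}. The constraints give $|x_t|\leq1$ and $|\partial_y|\xi|^d|\leq d$. Hence $\max|\xi|\geq|J|/L$, and
\[
\min|\xi|^d\geq(|J|/L)^d-dL/2>0.
\]
So $w$ is bounded below, and $x$, $x_t$, $x_y$ are bounded on bounded time intervals. The principal coefficients of \eqref{eq:red} depend only on $x$. The standard continuation criterion (\cite[Ch.~6]{Hor}; compare \cite[\S5]{Won}) states that a smooth solution persists as long as these bounds hold.

The map $X$ is an immersion exactly where $x_y\neq0$. For each $j$, the data with $x_y\neq0$ for $|t|\leq j$ form an open subset of $\mathcal O$. By Baire's theorem it remains to show that this subset is dense. Fix a datum in $\mathcal O$ and its parameter $y$. The normal bundle of the generatrix has rank at least three, so after a small perturbation we may assume that $v_0$ vanishes nowhere.

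The unit vectors $\ell_\pm=x_t\pm wx_y$ coincide exactly where $x_y=0$. By \eqref{eq:red} they satisfy
\begin{equation}\label{eq:riemann}
(\partial_t\mp w\partial_y)\ell_\pm=H(x,\ell_\pm,\ell_\mp),\qquad x_t=\tfrac12(\ell_++\ell_-),
\end{equation}
with $H$ smooth for $\xi\neq0$. Fix $(t_1,y_1)$ with $|t_1|\leq j$. We claim that, as the initial variation ranges over solutions of the linearization of \eqref{eq:redcon}, the variation of $(\ell_+-\ell_-)(t_1,y_1)$ spans a space of dimension at least $m+1$.

Let $(0,y_0)$ lie on the integral curve of $\partial_t-w\partial_y$ through $(t_1,y_1)$. Take $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=1$ and $\int\varphi=0$, and put $\varphi_\epsilon(y)=\varphi((y-y_0)/\epsilon)$. For a vector $\zeta$ orthogonal to $\ell_+(0,y_0)$, consider the initial variation
\[
\dot x=\frac{\zeta}{2w(0,y_0)}\int_{-\infty}^y\varphi_\epsilon,\qquad\dot v=\tfrac12\varphi_\epsilon\zeta.
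\]
It satisfies the linearized constraints up to a uniform error $O(\epsilon)$. Since $x_t$ and $x_y$ are orthogonal and nonzero at $t=0$, we can remove this error by an $O(\epsilon)$ change of $\dot v$. Initially we then have $\dot\ell_+=\varphi_\epsilon\zeta+O(\epsilon)$, while $\dot\ell_-$ and $\dot x$ are $O(\epsilon)$.

Let $q$ solve $(\partial_t-w\partial_y)q=(\partial H/\partial\ell_+)q$ with $q(0)=\varphi_\epsilon\zeta$, the coefficient being that of the equation for $\ell_+$. Then $q$ is bounded, and is supported in a strip of width $O(\epsilon)$ about the integral curve. The triple $(\dot\ell_+-q,\dot\ell_-,\dot x)$ solves the linearization of \eqref{eq:riemann}, with sources of size $|q|$ in the equations for $\dot\ell_-$ and $\dot x$ only. The characteristics of those two equations cross the strip transversally, a bounded number of times. So the sources integrate to $O(\epsilon)$, and by Gronwall's inequality the triple is uniformly $O(\epsilon)$ for $|t|\leq j$. Thus
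\[
(\dot\ell_+-\dot\ell_-)(t_1,y_1)=Q\zeta+O(\epsilon),
\]
where $Q$ is an invertible matrix independent of $\epsilon$. As $\zeta$ ranges over a space of dimension $m+1$, the claim follows.

By compactness, finitely many variations $(\dot x^i,\dot v^i)$, $1\leq i\leq n$, give rank at least $m+1\geq3$ at every point with $|t|\leq j$. They are tangent to a smooth family of data satisfying \eqref{eq:redcon}. To see this, take the curve $x_0+\sum a_i\dot x^i$, project $v_0+\sum a_i\dot v^i$ onto its normal space, and rescale the result to the length required by \eqref{eq:redcon}. The solutions of \eqref{eq:red} depend smoothly on $a\in\R^n$. For small $a$, the set of $(a,t,y)$ with $|t|\leq j$ and $\ell_+=\ell_-$ is locally contained in a submanifold of codimension three, hence of dimension $n-1$. Its projection to $\R^n$ has measure zero. So there are arbitrarily small $a$ for which $x_y\neq0$ when $|t|\leq j$.
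\end{proof}

\begin{rmk}
The density argument used only that $\xi\neq0$ on the time interval considered. It therefore applies to the solutions of \cite{Won} with one spherical factor, regarded as lying in $\R^{1,2d+m}$. Any singularity of such a solution that occurs while the radius stays bounded below, whatever its rate, is removed by an arbitrarily small symmetric perturbation.
\end{rmk}

\begin{rmk}
Cartesian products of global strings are suggested in \cite{Won} as higher-dimensional examples. Theorem \ref{thm:global} cannot be obtained in this way. For a product of moving strings, equation \eqref{eq:motion} multiplies the force on each factor by the squared length element of the other, so the product is in general not a solution.
\end{rmk}

\end{document}
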